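\documentclass{amsart}

\usepackage{amssymb}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\cH}{{\mathcal{H}}}
\newcommand{\hH}{{\hat{\mathcal{H}}}}
\newcommand{\cS}{{\mathcal{S}}}
\newcommand{\ba}{{\mathbf{a}}}
\newcommand{\ulc}{{\mathfrak{c}}}
\newcommand{\fA}{{\mathfrak{A}}}
\newcommand{\fL}{{\mathfrak{L}}}

\newcommand{\Irr}{{\operatorname{Irr}}}
\newcommand{\Hom}{{\operatorname{Hom}}}
\newcommand{\End}{{\operatorname{End}}}
\newcommand{\Ext}{{\operatorname{Ext}}}
\newcommand{\trace}{{\operatorname{trace}}}
\newcommand{\dist}{{\operatorname{dist}}}
\newcommand{\id}{{\operatorname{id}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
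\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Cells and the Frobenius--Schur theorem]{Kazhdan--Lusztig cells and
the Frobenius--Schur theorem for infinite Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract} Let $W$ be any Coxeter group of finite rank. We show that,
for arbitrary positive parameters, the Iwahori--Hecke algebra of $W$ has
finitely many irreducible square-integrable representations, and that all
of them have Frobenius--Schur indicator~$1$. Over a field of Laurent series,
we classify these representations in terms of Lusztig's ring $J$. It follows
that every finite left cell affords a square-integrable module, whose number
of simple summands is the number of involutions in the cell. The
classification and its consequences are unconditional for equal parameters;
for unequal parameters they assume Lusztig's properties {\bf P1}--{\bf P15}.
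\end{abstract}

\maketitle

\section{Introduction} \label{sec0}

Every irreducible representation of a finite Coxeter group is real. By the
theorem of Frobenius and Schur, the degrees of these representations
therefore add up to the number of involutions, where the identity counts as
an involution. Geck \cite{geck} proved that this count can be carried out one
Kazhdan--Lusztig cell at a time: a left cell contains as many involutions as
its module has simple summands.

The purpose of this paper is to establish the corresponding theory for an
arbitrary Coxeter group. Here the regular representation has a discrete part,
made up of the square-integrable representations, and three things have to be
done. One has to show that these representations are real, to find out which
they are, and to relate them to cells. For finite groups, reality is known
from the classification. For infinite groups we deduce it from the finite
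case, by a local-to-global argument on the Davis complex
(Section~\ref{sec1}). The involutions are counted in Section~\ref{sec2}.
In Section~\ref{sec3} we determine all square-integrable modules; the main
step is to show that, along a geodesic ray in the group, the relations
coming from the cell ideals can be chosen to have bounded range.

We need some notation. Let $(W,S)$ be a Coxeter system with $S$ finite, let
$\ell$ be its length function, and let $L\colon W\rightarrow\Z$ be a weight
function as in \cite{Lusztig03}, with $L(s)>0$ for $s\in S$. Let
$k\subseteq\R$ be the field generated by the numbers $\cos(2\pi/m)$, where
$m$ runs over the finite orders of products of two elements of $S$. Put
$K=k((v^{-1}))$ and let $\cH$ be the Iwahori--Hecke algebra of $W,L$ over
$K$, with standard basis $\{T_w\}$ normalised by
$(T_s-v^{L(s)})(T_s+v^{-L(s)})=0$. A finite-dimensional $\cH$-module is
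{\em square-integrable} if the matrix of $T_w$ tends to $0$ as
$\ell(w)\rightarrow\infty$. Each left cell $\Gamma$ gives rise to an
$\cH$-module $[\Gamma]$; see \cite{KaLu}, \cite{Lusztig03} and
Section~\ref{sec2}.

The first two theorems assume the properties {\bf P1}--{\bf P15} of
\cite[14.2]{Lusztig03}. {\em For $L=\ell$ these hold for every $W$}, by
\cite[Chap.~15]{Lusztig03}, the positivity theorem of Elias--Williamson
\cite{EW} and the boundedness theorem of Chen--Hu \cite{ChenHu}. For some
infinite groups where they are known for all $L$, see \cite{GP1}, \cite{GP2},
\cite{Xie}, \cite{GaoXie}.

\begin{thm} \label{thmcell} Assume that {\bf P1}--{\bf P15} hold. Then $W$
has only finitely many finite left cells. If $\Gamma$ is one of them, then
$[\Gamma]$ is a direct sum of absolutely simple square-integrable modules,
and the number of summands is the number of involutions in $\Gamma$.
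\end{thm}

Not every square-integrable module comes from a finite cell
(Example~\ref{expC2}). The complete list is given by Lusztig's ring $J$,
taken with coefficients in $k$. If $E$ is a finite-dimensional left ideal of
$J$, then $E_K=K\otimes_kE$ is in a natural way an $\cH$-module.

\begin{thm} \label{thmJ} Assume that {\bf P1}--{\bf P15} hold. Then
$E\mapsto E_K$ is a bijection, on isomorphism classes, from the
finite-dimensional minimal left ideals of $J$ to the simple square-integrable
$\cH$-modules. The sum of all finite-dimensional left ideals of $J$ is a
finite-dimensional split semisimple $k$-algebra.
\end{thm}

The reality statement needs no hypothesis, and it also holds for numerical
parameters.

\begin{thm} \label{thmFS} Consider the Iwahori--Hecke algebra of $W$ either
over $K$, with any $L$, or over $\R$, with any positive parameters. Up to
isomorphism it has only finitely many simple square-integrable modules.
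Each of them is absolutely simple, has Frobenius--Schur indicator $1$, and is
determined among such modules by its restrictions to the finite parabolic
subalgebras.
\end{thm}

For affine Weyl groups, square-integrable modules describe the discrete
series of a $p$-adic group with Iwahori-fixed vectors (Borel \cite{Borel}).
In that case, for equal parameters, their connection with finite cells was
discovered by Lusztig \cite{Lu83}, \cite{Lu85}, and they were classified
geometrically by Kazhdan and Lusztig \cite{KL87}. The affine cases of
Propositions~\ref{propEP} and~\ref{propdeg} are also known; see
Schneider--Stuhler \cite{SchSt}, Reeder \cite{Reeder}, Meyer \cite{Meyer2}
and Opdam--Solleveld \cite{OpSo}. Section~\ref{sec1} follows the strategy of
the last two papers, with the automatic structure of $W$ in place of
Euclidean geometry. No dual group and no translation lattice are used below,
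so the results apply equally to indefinite and to non-crystallographic
groups. The count for two-sided cells is Corollary~\ref{cortwo}, and
Corollary~\ref{correal} shows that the modules in Theorem~\ref{thmJ} remain
square-integrable when $v$ is a large real number.

\section{Square-integrable modules and the Frobenius--Schur indicator}
\label{sec1}

In this section $F$ is a field with elements $v_s\in F$ ($s\in S$), in one of
the following two settings.
\begin{itemize}
\item[{\bf (R)}] $F=\R$, all $v_s>0$, and $v_s=v_t$ if $s,t$ are conjugate.
\item[{\bf (K)}] $F=K$ and $v_s=v^{L(s)}$. We order $K$ by the sign of the
leading coefficient and put $|f|=2^{\deg f}$, where $\deg f$ is the largest
exponent of $v$ in~$f$.
\end{itemize}
Thus $F$ is an ordered field, complete for an absolute value. Let $\cH$ be
the Iwahori--Hecke algebra over $F$, where $T_s^2=1+\xi_sT_s$ and
$\xi_s=v_s-v_s^{-1}$. It has the anti-involution $T_w^\dagger=T_{w^{-1}}$
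and the trace form $\tau$ with $\tau(T_xT_y^\dagger)=\delta_{xy}$.

Let $\cS$ be the set of all $I\subseteq S$ such that the parabolic subgroup
$W_I$ is finite. For $I\in\cS$, the subalgebra $\cH_I$ is semisimple, since
$\tau(hh^\dagger)>0$ for $h\neq0$. It is split over $F$, being a semisimple
specialisation of the split generic algebra in \cite[9.3.5]{gepf}. Put
\[ \varepsilon_I=\sum_{I'\in\cS,\; I\subseteq I'}(-1)^{|I'\setminus I|}.\]

\begin{defn} \label{def1} A finite-dimensional $\cH$-module $V$, with matrix
representation $\rho$, is {\em square-integrable} if
$\sum_{w\in W}\rho_{ij}(T_w)^2$ converges in $F$ for all $i,j$.
\end{defn}

This does not depend on the basis, and in case {\bf (K)} it agrees with the
definition in the introduction. We give $V$ the maximum norm for some basis
and write $\alpha_V(w)$ for the operator norm of $\rho(T_w)$. Convergence
always means unconditional convergence, and $C$ denotes a positive constant
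which may change from line to line.

\begin{lem} \label{lemav} Let $V$ be square-integrable.
\begin{itemize}
\item[(a)] There is a positive definite symmetric bilinear form on $V$ with
$(hm,m')=(m,h^\dagger m')$ for $h\in\cH$. Hence $V$ is semisimple and
$\alpha_V(w^{-1})\leq C\alpha_V(w)$.
\item[(b)] Let $\varphi\colon\cH\rightarrow V$ be $F$-linear. If
$\Phi(h)=\sum_w\rho(T_{w^{-1}})\varphi(T_wh)$ converges for every $h\in\cH$,
then $\Phi$ is $\cH$-linear.
\item[(c)] $Z=\sum_w\rho(T_{w^{-1}})\rho(T_w)$ is an $\cH$-linear
automorphism of $V$.
\item[(d)] In case {\bf (R)} we have $\sum_w\ell(w)\alpha_V(w)^2<\infty$.
\end{itemize}
\end{lem}

\begin{proof} (a) Start from any positive definite symmetric form
$(\;,\;)_0$ and put $(m,m')=\sum_w(T_wm,T_wm')_0$. If $w<ws$, then $w$ and
$ws$ together contribute
\[ (T_{ws}m,T_wm')_0+(T_wm,T_{ws}m')_0+\xi_s(T_{ws}m,T_{ws}m')_0\]
both to $(T_sm,m')$ and to $(m,T_sm')$. The last assertion holds because
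$\rho(T_{w^{-1}})$ is the adjoint of $\rho(T_w)$.

(b) In the same way, $w$ and $ws$ together contribute
\[ \rho(T_{w^{-1}})\varphi(T_{ws}h)+\rho(T_{sw^{-1}})\varphi(T_wh)+
\xi_s\rho(T_{sw^{-1}})\varphi(T_{ws}h)\]
both to $\Phi(T_sh)$ and to $T_s\Phi(h)$.

(c) The series converges by (a), it is $\cH$-linear by (b), and
$(Zm,m)\geq(m,m)$.

(d) Let $u_n=\sum_{\ell(w)=n}\sum_{i,j}\rho_{ij}(T_w)^2$. By Brink--Howlett
\cite{BH}, there is a finite automaton accepting exactly one reduced word
for each element of $W$. Label its edges by the matrices
$\rho(T_s)\otimes\rho(T_s)$. Then $u_n$ is a fixed linear function of the
$n$-th power of the resulting block matrix, so $(u_n)$ satisfies a linear
recurrence (compare Gyoja \cite{Gyoja}). Such a sequence can tend to $0$
only at an exponential rate.
\end{proof}

Let $\Sigma$ be the Davis complex, that is, the order complex of the poset
of cosets $xW_I$ with $I\in\cS$. It is locally finite and contractible
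\cite[8.2.13]{Davis}, and $W$ has finitely many orbits on its simplices.
A $j$-simplex $\eta$ is given by a chain
$I_0\subsetneq\ldots\subsetneq I_j$ in $\cS$ and a coset of $W_{I_0}$; let
$x_\eta$ be the shortest element of this coset. If $\eta'$ is a face of
$\eta$, then $x_{\eta'}\in x_\eta W_{I_j}$ and
$\ell(x_{\eta'})\leq\ell(x_\eta)$.

Put $\dist(x,y)=\ell(x^{-1}y)$. Fix an ordering of $S$, and let $x(n)$ be the
product of the first $n$ letters in the lexicographically first reduced word
for $x$, with $x(n)=x$ for $n\geq\ell(x)$. These words form an automatic
structure \cite{BH}, so that
\begin{equation} \label{eqfellow}
\dist(x(n),y(n))\leq C\,\dist(x,y)\qquad\mbox{for all $x,y,n$}.
\end{equation}
Say that an integral chain in $\Sigma$ is {\em $R$-close} to $y\in W$ if it
is a sum of at most $R$ terms $\pm\eta$, each with $\dist(x_\eta,y)\leq R$.
The next lemma is a standard use of a combing; compare Meyer \cite{Meyer1}.

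\begin{lem} \label{lemcomb} There are $R>0$ and linear maps
$\sigma_n\colon C_j(\Sigma)\rightarrow C_{j+1}(\Sigma)$ \textup{(}$n,j\geq
0$\textup{)} such that $\sigma_n(\eta)$ is $R$-close to $x_\eta(n)$ and is
zero for $n>\ell(x_\eta)$, and such that $\sigma=\sum_n\sigma_n$ satisfies
$\partial\sigma+\sigma\partial=\id-r_0$. Here $r_0$ sends every vertex to the
vertex $\{1\}$ and is zero in positive degrees.
\end{lem}

\begin{proof} Up to translation, only finitely many chains are $R$-close to
an element of~$W$. So for each $R$ there is an $R'$ such that any reduced
cycle which is $R$-close to some $y$ bounds a chain which is $R'$-close to
$y$. We call such a chain a filling.

For $n\geq1$ define a chain map $r_n$ by induction on the dimension. Put
$r_n(\eta)=\eta$ if $n>\ell(x_\eta)$; this condition is inherited by faces.
Otherwise let $r_n(\eta)$ be the vertex $\{x_\eta(n)\}$ if $\eta$ is a vertex,
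and a filling of $r_n(\partial\eta)$ if it is not. Next, for $n\geq0$ put
$\sigma_n(\eta)=0$ if $n>\ell(x_\eta)$, and otherwise let $\sigma_n(\eta)$ be
a filling of the reduced cycle
$r_{n+1}(\eta)-r_n(\eta)-\sigma_n(\partial\eta)$. By \eqref{eqfellow}, at each
stage the chain to be filled is $R$-close to $x_\eta(n)$ for an $R$ depending
only on $\dim\eta$, and $\dim\Sigma$ is finite. By construction
$\partial\sigma_n+\sigma_n\partial=r_{n+1}-r_n$. Now sum over~$n$.
\end{proof}

\begin{prop} \label{propEP} Let $V,V'$ be square-integrable. Then
$\Ext^j_{\cH}(V',V)=0$ for $j>0$, and
\[ \dim\Hom_{\cH}(V',V)=\sum_{I\in\cS}\varepsilon_I\,
\dim\Hom_{\cH_I}(V',V).\]
\end{prop}

\begin{proof} Consider the projective $\cH$-modules
\[ P_j=\bigoplus_{I_0\subsetneq\ldots\subsetneq I_j}
\cH\otimes_{\cH_{I_0}}V',\]
with differential the alternating sum of the natural maps obtained by
omitting one member of the chain. If $\eta$ is a simplex belonging to a given
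chain, send the element $T_{x_\eta}\otimes m$ of the corresponding summand to
$\eta\otimes T_{x_\eta}m$. Since each $T_x$ is invertible, this is an
$F$-linear isomorphism $P_j\cong C_j(\Sigma)\otimes V'$. It commutes with the
differentials, because $T_{xu}=T_xT_u$ when $u\in W_I$ and $x$ is shortest in
$xW_I$. So $P_\bullet$ is a projective resolution of $V'$, and $\sigma$ acts
$F$-linearly on it.

Let $j>0$ and let $f\colon P_j\rightarrow V$ be $\cH$-linear with
$f\partial=0$. We claim that
\[ g(p)=Z^{-1}\sum_{w\in W}\rho(T_{w^{-1}})\,f(\sigma(T_wp))\]
converges for every $p\in P_{j-1}$. Granting this, $g$ is $\cH$-linear by
Lemma~\ref{lemav}. For $p\in P_j$ we have
$f(\sigma\partial(T_wp))=f(T_wp)=\rho(T_w)f(p)$, and so $g\partial=f$.

To prove the claim, fix $p$. Then $T_wp$ is a sum of a bounded number of
terms $T_x\otimes m$, where $x=x_\eta$ for some $\eta$, and where $\dist(x,w)$
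and $\|m\|$ are bounded independently of $w$. In particular
$\alpha_V(w^{-1})\leq C\alpha_V(x)$. Let $\eta'$ occur in $\sigma_n(\eta)$ and
put $y=x_{\eta'}$. Then $T_y=T_{x(n)}b$, where $b$ is a product of at most $R$
factors $T_s^{\pm1}$. The term of $\sigma(T_x\otimes m)$ belonging to $\eta'$
is, up to sign,
\begin{equation} \label{eqterm}
T_y\otimes T_y^{-1}T_xm=T_{x(n)}\bigl(b\otimes b^{-1}T_{x(n)^{-1}x}\,m\bigr).
\end{equation}
There are finitely many possibilities for $b$, so the image of this term
under $f$ has norm at most $C\alpha_V(x(n))\,\alpha_{V'}(x(n)^{-1}x)$.

In case {\bf (K)} the norm is ultrametric. Hence $f(\sigma(T_wp))$ is bounded
and the terms of the series tend to $0$. In case {\bf (R)} we must show that
\[ \sum_{x\in W}\;\sum_{0\leq n\leq\ell(x)}\alpha_V(x)\,\alpha_V(x(n))\,
\alpha_{V'}(x(n)^{-1}x)<\infty.\]
The map $(x,n)\mapsto(x(n),x(n)^{-1}x)$ is injective on the range of
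summation. By the Cauchy--Schwarz inequality, the square of the sum is at most
\[ \Bigl(\sum_x(\ell(x)+1)\alpha_V(x)^2\Bigr)\Bigl(\sum_x\alpha_V(x)^2\Bigr)
\Bigl(\sum_x\alpha_{V'}(x)^2\Bigr),\]
which is finite by Lemma~\ref{lemav}(d). This proves the claim.

Thus $\Hom_{\cH}(P_\bullet,V)$ has cohomology only in degree $0$. Take its
Euler characteristic. By Hall's formula for the M\"obius function, the
alternating count of the chains with $I_0=I$ is $\varepsilon_I$.
\end{proof}

For $I\in\cS$ and $M\in\Irr(\cH_I)$, let $m_{I,M}(V)$ be the multiplicity of
$M$ in the restriction of $V$. The following is a precise form of
Theorem~\ref{thmFS}. For finite $W$, the number $\nu_V$ is the indicator
introduced in \cite[\S2]{geck}.

\begin{thm} \label{thmFS2} Let $V$ be simple and square-integrable, with
character $\chi_V$.
\begin{itemize}
\item[(a)] We have $\End_{\cH}(V)=F$.
\item[(b)] As $V$ runs over the isomorphism classes of such modules, the
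vectors $(m_{I,M}(V))_{I,M}$ are linearly independent. In particular, there
are finitely many classes.
\item[(c)] There is an element $c_V>0$ of $F$ such that
\[ \sum_{w\in W}\rho(T_{w^{-1}})X\rho(T_w)=c_V\,\trace(X)\,\id_V\qquad
\mbox{for all $X\in\End_F(V)$},\]
and we have
\[ \nu_V:=\frac{1}{c_V\dim V}\sum_{w\in W}\chi_V(T_w^2)=1.\]
\end{itemize}
\end{thm}

\begin{proof} Since each $\cH_I$ is split semisimple,
Proposition~\ref{propEP} reads
\[ \dim\Hom_{\cH}(V',V)=\sum_{I,M}\varepsilon_I\,m_{I,M}(V')\,m_{I,M}(V).\]
Let $n$ be the dimension of the division algebra $\End_{\cH}(V)$. This algebra
acts on $\Hom_{\cH_I}(M,V)$, so $n$ divides every $m_{I,M}(V)$. Taking $V'=V$
we see that $n^2$ divides $n$, which proves (a). The vectors in (b) are then
orthonormal for a bilinear form, and so are linearly independent.

The first sum in (c) is a scalar $\lambda(X)$, by Lemma~\ref{lemav}(b) and
(a). Taking traces gives $\lambda(X)\dim V=\lambda(\id_V)\trace(X)$, and
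$\lambda(\id_V)>0$. This proves the first formula. In terms of matrix units
it says that
\[ \sum_w\rho(T_{w^{-1}})\otimes\rho(T_w)=c_V\sum_{i,j}e_{ij}\otimes e_{ji}.\]
Let $X\mapsto X^*$ be the adjoint for the form in Lemma~\ref{lemav}(a), and
apply the map $X\otimes Y\mapsto\trace(X^*Y)$. On the left we obtain
$\sum_w\chi_V(T_w^2)$. On the right we obtain $c_V$ times the trace of $*$ on
$\End_F(V)$. That trace is $\dim V$, because the form is symmetric.
\end{proof}

\begin{rem} \label{remC} In case {\bf (R)}, an irreducible complex
representation with square-summable matrix coefficients is square-integrable
as a real module. By Theorem~\ref{thmFS2}(a), it is the complexification of
any of its simple real submodules. So the entire discrete series is defined
over $\R$, as it is for a finite Coxeter group.
\end{rem}

\section{Square-integrable cells} \label{sec2}

From now on we are in case {\bf (K)}. In this section $L$ is arbitrary and
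{\bf P1}--{\bf P15} are not assumed. The degree of a vector or matrix over $K$
is the largest degree of its entries. A vector of degree $\leq0$ has a
{\em reduction} modulo $v^{-1}$, which is a vector over~$k$. For a
finite-dimensional subspace $U$, the reductions of its vectors of degree
$\leq0$ form a $k$-space $\bar U$ with $\dim_k\bar U=\dim_KU$.

Let $\{C_w\}$ be the Kazhdan--Lusztig basis denoted $\{c_w\}$ in
\cite[5.2]{Lusztig03}, so that $C_s=T_s+v^{-L(s)}$. Since $C_w-T_w$ has
negative degree, the two bases define the same degrees and reductions. Write
$C_xC_y=\sum_zh_{x,y,z}C_z$. For a left cell $\Gamma$, the module $[\Gamma]$
has a basis indexed by $\Gamma$, on which $C_x$ acts by the matrix
$(h_{x,y,z})_{z,y\in\Gamma}$. With this convention $\Gamma=\{1\}$ gives the
Steinberg module $T_s\mapsto-v^{-L(s)}$.

Let $\hH$ be the space of sums $\sum_w\gamma_wT_w$ with
$\deg\gamma_w\rightarrow-\infty$. By Chen--Hu \cite{ChenHu}, the degrees of
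the products $T_xT_y$ are bounded; see Hu--Xue \cite{HuXue} for the optimal
bound. Hence $\hH$ is an algebra. The maps $\tau$ and $\dagger$, and the
action on any square-integrable module, extend to $\hH$ by continuity. The
form $\langle h,h'\rangle=\tau(hh'^\dagger)$ is positive definite and
$\deg\langle h,h\rangle=2\deg h$. In particular, the orthogonal projection
onto a finite-dimensional subspace does not increase degrees.

For a simple square-integrable module $V$, define
\[ \iota_V\colon\End_K(V)\rightarrow\hH,\qquad X\mapsto
c_V^{-1}\sum_w\trace\bigl(X\rho(T_{w^{-1}})\bigr)\,T_w.\]
We have $\tau(\iota_V(X)h)=c_V^{-1}\trace(X\rho(h))$, so $\iota_V$ is a map
of bimodules. By Theorem~\ref{thmFS2}(c), $\iota_V(X)$ acts on $V$ as $X$. By
Lemma~\ref{lemav}(b), it acts as zero on the other simple square-integrable
modules. Consequently the finite sum $z_0=\sum_V\iota_V(\id_V)$ is a central
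idempotent with $z_0^\dagger=z_0$. It acts as the identity on every
square-integrable module, and
\begin{equation} \label{eqdisc}
\hH z_0\cong\prod_V\End_K(V).
\end{equation}

\begin{prop} \label{propcount} Let $\Gamma$ be a finite left cell such that
$[\Gamma]$ is square-integrable. Then $[\Gamma]$ has as many simple summands
as there are involutions in $\Gamma$.
\end{prop}

\begin{proof} Let $\fL\subseteq\hH$ be the closed span of all $C_w$ such that
$w$ lies below $\Gamma$ in the left preorder, and let $\fL'$ be the closed
span of those among them with $w\notin\Gamma$. These are left ideals, and
$\fL/\fL'=[\Gamma]$. By assumption $(1-z_0)\fL\subseteq\fL'$. Let $U$ be the
orthogonal complement of $z_0\fL'$ in the finite-dimensional space $z_0\fL$.
Then $\fL=U\oplus\fL'$ is an orthogonal sum of left ideals, so
$U\cong[\Gamma]$. The orthogonal projection $\pi\colon\hH\rightarrow U$ is
$\hH$-linear. It is therefore right multiplication by an idempotent
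$e=e^\dagger\in\hH z_0$. We compute in two ways the trace of
\[ \theta\colon U\rightarrow U,\qquad u\mapsto\pi(u^\dagger)=eu^\dagger e.\]

The image of $\theta$ is $e\hH e$, and there $\theta$ agrees with $\dagger$.
By \eqref{eqdisc} we have $e\hH e\cong\prod_V\End_K(eV)$, and $\dagger$ acts
on each factor as the adjoint for a positive definite symmetric form. So
$\trace(\theta)=\sum_V\dim eV$. This is the number of simple summands of
$U=\hH e$.

For $x\in\Gamma$ put $u_x=\pi(C_x)$; these elements form a basis of $U$. The
element $u_x$ has degree $\leq0$, lies in $C_x+\fL'$, and is orthogonal to
every $C_w\in\fL'$. Hence $u_x$ and $T_x$ have the same reduction. It follows
that the Gram matrix of the $u_x$ reduces to the identity matrix, and that
$\langle\theta(u_x),u_y\rangle=\langle u_x^\dagger,u_y\rangle$ reduces to
$\delta_{x^{-1},y}$. So the integer $\trace(\theta)$ reduces to the number of
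$x\in\Gamma$ with $x=x^{-1}$.
\end{proof}

If $W$ is finite, the hypothesis is automatic and we recover
\cite[Theorem~1.1]{geck} for positive weights. The resolution from
Section~\ref{sec1} also determines the formal degrees $c_V^{-1}$; in
particular, they are rational functions of $v$.

\begin{prop} \label{propdeg} Let $V$ be simple and square-integrable, and
let $c_M$ denote the Schur element of $M\in\Irr(\cH_I)$. Then
\[ c_V^{-1}=\sum_{I\in\cS}\varepsilon_I\sum_{M\in\Irr(\cH_I)}
m_{I,M}(V)\,c_M^{-1}.\]
\end{prop}

\begin{proof} Let $P_\bullet$ be the resolution of $V$ constructed above. By
\eqref{eqterm}, the map $\sigma$ is bounded for the norm
$\|\sum T_{x_\eta}\otimes m_\eta\|=\max\|m_\eta\|$, and so is the augmentation
$P_0\rightarrow V$. Hence the completion $\hH\otimes_{\cH}P_\bullet$ is a
resolution of $V$. Its terms are finitely generated projective
$\hH$-modules, and so is $V$, by \eqref{eqdisc}. Applying $\tau$ to
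idempotents defines an additive function on such modules. Its value is
$\tau(\iota_V(e_{11}))=c_V^{-1}$ on $V$ and $c_M^{-1}$ on
$\hH\otimes_{\cH_I}M$.
\end{proof}

\section{The ring $J$} \label{sec3}

We now assume {\bf P1}--{\bf P15}. Let $\ba$ be Lusztig's function, which is
bounded. Thus $\deg h_{x,y,z}\leq\ba(z)$, and the coefficient of $v^{\ba(z)}$
in $h_{x,y,z}$ is written $\gamma_{x,y,z^{-1}}$. The associative $k$-algebra
$J$ has basis $\{t_w\}$ and product $t_xt_y=\sum_z\gamma_{x,y,z^{-1}}t_z$. It
need not have an identity element. Put $t_w^\dagger=t_{w^{-1}}$, and let
$\langle\;,\;\rangle$ be the form for which the $t_w$ are orthonormal. Let
$J^a$ be spanned by the $t_w$ with $\ba(w)=a$. Let $\cH^{\geq a}$ be spanned
by the $C_w$ with $\ba(w)\geq a$, and put $\cH^{>a}=\cH^{\geq a+1}$. We use
the following consequences of {\bf P1}--{\bf P15}; see
\cite[Chap.~14 and 18]{Lusztig03}.
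\begin{itemize}
\item[{\bf (J1)}] $\cH^{\geq a}$ is a $\dagger$-stable two-sided ideal. If
$xs>x$, then $\ba(xs)\geq\ba(x)$, and in case of equality $x$ and $xs$ lie in
the same right cell.
\item[{\bf (J2)}] $J$ is the direct sum of the ideals $J^a$, and
$\langle pq,r\rangle=\langle q,p^\dagger r\rangle=\langle p,rq^\dagger\rangle$
for $p,q,r\in J$. Each left cell $\Gamma$ contains an involution $d$, with a
sign $n_d$, such that right multiplication by $n_dt_d$ fixes $t_x$ for
$x\in\Gamma$ and kills all other $t_x$. The same holds for right cells and
left multiplication.
\item[{\bf (J3)}] Identify $\cH^{\geq a}/\cH^{>a}$ with $J^a_K=K\otimes_kJ^a$
by $C_w\mapsto t_w$. The resulting left action of $\cH$ commutes with right
multiplication by $J$. The element $v^{-a}C_x$ acts by a matrix of degree
$\leq0$, whose reduction is left multiplication by $t_x$.
\end{itemize}
Let $\cH_-$ be the set of elements of $\cH$ of negative degree. For
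$p=\sum p_xt_x\in J^a$, put $\tilde p=v^{-a}\sum p_xC_x\in\cH^{\geq a}$. Since
$T_w-C_w\in\cH_-$, the definition of $J$ gives
\begin{equation} \label{eqlead}
\tilde p\,T_w\in\sum_z\langle pt_w,t_z\rangle\,C_z+\cH^{>a}+\cH_-\qquad
\mbox{for all $w\in W$}.
\end{equation}

\begin{lem} \label{lemideal} Let $E\subseteq J^a$ be a finite-dimensional
left ideal. Then $E$ lies in a finite-dimensional semisimple two-sided ideal
$\fA\subseteq J^a$, whose identity element $p$ satisfies $pt_w=0$ for all but
finitely many $w$. Moreover $E=Jq$ for an idempotent $q$, and $E_K$ is an
$\cH$-submodule of $J^a_K$.
\end{lem}

\begin{proof} For $0\neq r\in J$ there is, by {\bf (J2)}, some $u\in J$ with
$ur=r$. Then $\langle rr^\dagger,u\rangle=\langle r,r\rangle$, and so
$rr^\dagger\neq0$. The span $\fA$ of $EE^\dagger$ is a finite-dimensional
$\dagger$-stable two-sided ideal, and by what we just saw it is semisimple.
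Let $p=p^\dagger$ be its identity element. If $r\in E$, then $r'=r-pr\in E$
satisfies $r'r'^\dagger=pr'r'^\dagger=0$, so $r=pr\in\fA$. Hence
$E=\fA q=Jq$ for an idempotent $q$, and $E_K$ is a submodule by {\bf (J3)}.
Finally, almost all $t_w$ are orthogonal to $\fA$, and for these
$\langle pt_w,pt_w\rangle=\langle t_w,pt_w\rangle=0$.
\end{proof}

With $p$ as in the lemma, \eqref{eqlead} shows that
$\tilde pT_w\in\cH^{>a}+\cH_-$ for long $w$. This does not yet force $T_w$ to
be very small on $E_K$, because the term in $\cH_-$ may involve short elements
of $W$. We shall see that this can be avoided when $w$ moves along a ray.

\begin{defn} \label{defray} A {\em ray} is a sequence $(x_n)_{n\geq0}$ in $W$
of the form $x_n=x_0s_1\cdots s_n$, where $x_0\in W$ is arbitrary and every
word $s_1\cdots s_n$ is reduced.
\end{defn}

If $(x_n)$ is a ray, then so is $(yx_n)$ for each $y\in W$. The reflections
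$x_ns_{n+1}x_n^{-1}$ are pairwise distinct, so for fixed $s\in S$ the sign of
$\ell(sx_n)-\ell(x_n)$ changes at most once. It follows, by multiplying by
one generator at a time, that for each $h\in\cH$ there are $\gamma_y\in K$,
almost all zero and independent of $n$, with
\begin{equation} \label{eqgerm}
hT_{x_n}=\sum_{y\in W}\gamma_y\,T_{yx_n}\qquad\mbox{for all large $n$}.
\end{equation}
Since $\ell(x_n)\geq n-\ell(x_0)$, we have $x_{n+1}>x_n$ for large $n$. By
{\bf (J1)} and the boundedness of $\ba$, the $x_n$ eventually stay in one right
cell, and $\ba(x_n)$ is eventually constant.

The proof of the following key lemma is by descending induction on the
$\ba$-value, a device used in a different way by Xie \cite{Xie}.

\begin{lem} \label{lemlocal} Let $a\geq0$, let $(x_n)$ be a ray, and let
$h\in\cH$ satisfy $hT_{x_n}\in\cH^{>a}+\cH_-$ for all large $n$. Then there
are $\gamma_y\in K$ of negative degree, almost all zero and independent
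of~$n$, such that
\begin{equation} \label{eqlocal}
hT_{x_n}\equiv\sum_{y\in W}\gamma_y\,T_{yx_n}\bmod\cH^{>a}\qquad
\mbox{for all large $n$}.
\end{equation}
\end{lem}

\begin{proof} If $a\geq\max\ba$, then $\cH^{>a}=0$ and \eqref{eqgerm} is the
required expression. So we may assume that the lemma holds, for all rays,
when $a$ is replaced by any larger integer. By \eqref{eqgerm} there is an
expression \eqref{eqlocal} without the condition on degrees. Let
$\delta=\max_y\deg\gamma_y$ and suppose that $\delta\geq0$. It suffices to
find another such expression with smaller $\delta$. Consider one of the
finitely many $y$ with $\deg\gamma_y=\delta$, and let $b$ be the eventual
value of $\ba(yx_n)$.

Expand the right hand side of \eqref{eqlocal} in the Kazhdan--Lusztig basis.
The coefficient of $C_{yx_n}$ is $\gamma_y$ plus terms of degree less than
$\delta$, so it has degree $\delta\geq0$. The hypothesis on $h$ therefore
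forces $b>a$.

Let $d$ be the involution attached by {\bf (J2)} to the right cell which
contains $yx_n$ for large $n$, and put $h'=1-n_dv^{-b}C_d$. Since
$n_dt_dt_{yx_n}=t_{yx_n}$, formula \eqref{eqlead} gives
$h'T_{yx_n}\in\cH^{>b}+\cH_-$ for large $n$. Apply the induction hypothesis to
$b$, the ray $(yx_n)$ and $h'$. As $C_d\in\cH^{\geq b}\subseteq\cH^{>a}$, we
obtain
\[ T_{yx_n}\equiv h'T_{yx_n}\equiv\sum_{y'}\gamma'_{y'}\,T_{y'yx_n}
\bmod\cH^{>a}\qquad\mbox{for all large $n$},\]
where the sum is finite and the $\gamma'_{y'}$ have negative degree and do not
depend on $n$. Substituting this in \eqref{eqlocal}, for every $y$ with
$\deg\gamma_y=\delta$, lowers $\delta$.
\end{proof}

\begin{prop} \label{propdecay} Let $E\subseteq J^a$ be a finite-dimensional
left ideal, and let $\rho$ be the matrix representation of $\cH$ on $E_K$ with
respect to a $k$-basis of $E$. Then there is an integer $r\geq1$ such that
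\[ \deg\rho(T_w)\leq a-\lfloor\ell(w)/r\rfloor\qquad
\mbox{for all $w\in W$}.\]
In particular, $E_K$ is square-integrable.
\end{prop}

\begin{proof} By {\bf (J3)} we have $\rho(\cH^{>a})=0$ and
$\deg\rho(T_w)\leq a$ for all $w$. To a ray $(x_n)$ attach the number
$\limsup_n\deg\rho(T_{x_n})$, which is either $-\infty$ or an integer
$\leq a$. We claim that it is always $-\infty$. Otherwise let $\kappa\in\Z$ be
its maximum over all rays, and let $(x_n)$ be a ray where the maximum is
attained.

Take $p$ as in Lemma~\ref{lemideal}. The $x_n$ are pairwise distinct, so
$pt_{x_n}=0$ for large~$n$. By \eqref{eqlead}, Lemma~\ref{lemlocal} applies to
$h=\tilde p$. It gives
\[ \rho(\tilde p)\,\rho(T_{x_n})=\sum_y\gamma_y\,\rho(T_{yx_n})\qquad
\mbox{for all large $n$},\]
with finitely many $y$ and $\deg\gamma_y<0$. Each $(yx_n)$ is a ray, so the
right hand side has degree at most $\kappa-1$ for large $n$. On the other
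hand, $\rho(\tilde p)$ has degree $\leq0$ and reduces to the identity matrix,
by {\bf (J3)}. So the left hand side has the same degree as $\rho(T_{x_n})$,
which is $\kappa$ infinitely often. This contradiction proves the claim.

Now consider the reduced words all of whose initial segments $x$ satisfy
$\deg\rho(T_x)\geq0$. They form a locally finite tree. By the claim this tree
has no infinite branch, so it is finite by K\"onig's lemma. Hence there is an
$r$ such that every reduced word of length $r$ has an initial segment $x$ with
$\deg\rho(T_x)<0$. From a reduced word for $w$ we can remove
$\lfloor\ell(w)/r\rfloor$ such segments in succession, and the remaining
factor has degree at most $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmJ}] Let $E$ be a finite-dimensional
minimal left ideal. By {\bf (J2)} it lies in some $J^a$, and $E_K$ is
square-integrable by Proposition~\ref{propdecay}. If $U\neq0$ is a submodule of
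$E_K$, then $\bar U\subseteq E$ is a non-zero left ideal by {\bf (J3)}. So
$\bar U=E$, and $E_K$ is simple.

Let $E'\subseteq J^{a'}$ be another such ideal. We claim that
\begin{equation} \label{eqhom}
\Hom_{\cH}(E_K,E'_K)=K\otimes_k\Hom_J(E,E').
\end{equation}
If $a\neq a'$, then the right hand side is zero. So is the left hand side,
because $a$ is the largest integer with $\cH^{\geq a}E_K\neq0$. Let $a=a'$.
Since $E$ is generated by an idempotent, every $J$-linear map
$E\rightarrow E'$ is a right multiplication. By {\bf (J3)} it extends to an
$\cH$-linear map. Conversely, by {\bf (J3)} again, the reduction of an
$\cH$-linear map of degree $\leq0$ is $J$-linear. Comparing dimensions gives
\eqref{eqhom}. Thus $E\mapsto E_K$ is well defined and injective on
isomorphism classes.

To prove surjectivity, let $V$ be simple and square-integrable. By
\eqref{eqdisc} we may regard $V$ as a left ideal of $\hH$. Let $a$ be maximal
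with $\cH^{\geq a}V\neq0$. Then $V=\cH^{\geq a}V$ lies in the closure of
$\cH^{\geq a}$, and $\langle V,\cH^{>a}\rangle=\tau(\cH^{>a}V)=0$. So the
reduction of a vector of degree $\leq0$ in $V$ involves only those $w$ with
$\ba(w)=a$. Discarding the $C_w$ with $\ba(w)>a$ therefore gives an
$\cH$-linear map from $V$ to the completion of $J^a_K$ which preserves
degrees. By {\bf (J3)}, the reduction $\bar V$ is a non-zero
finite-dimensional left ideal of $J^a$. Choose a minimal left ideal
$E=Jq\subseteq\bar V$, with $q$ idempotent. Right multiplication by $q$ is
continuous and $\cH$-linear, and it maps the completion of $J^a_K$ into the
finite-dimensional space $E_K$. The composite $V\rightarrow E_K$ is non-zero,
since $q\in\bar V$ and $q^2=q$. Hence $V\cong E_K$.

Finally, by \eqref{eqhom} and Theorem~\ref{thmFS2}, there are finitely many
$E$ up to isomorphism, and $\End_J(E)=k$ for each of them. With $\fA$ and $p$
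as in Lemma~\ref{lemideal}, any left ideal isomorphic to $E$ is fixed by $p$
and so lies in $\fA$. By that lemma, every finite-dimensional left ideal is a
sum of minimal ones. So the sum of all of them is a sum of finitely many
ideals $\fA$, and these are split semisimple.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmcell}] Let $\Gamma$ be a finite left
cell. By {\bf (J2)}, the span $E$ of $\{t_x\mid x\in\Gamma\}$ is the left
ideal $Jt_d$. The sum of all such ideals is finite-dimensional by
Theorem~\ref{thmJ}, so there are finitely many $\Gamma$. By the definition of
the two actions, $E_K=[\Gamma]$. Thus $[\Gamma]$ is square-integrable by
Proposition~\ref{propdecay}. It is a direct sum of absolutely simple modules
by Lemma~\ref{lemav}(a) and Theorem~\ref{thmFS2}(a), and the summands are
counted by Proposition~\ref{propcount}.
\end{proof}

\begin{cor} \label{corsplit} Let $\Gamma$ be a finite left cell. The algebra
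spanned by the $t_w$ with $w\in\Gamma\cap\Gamma^{-1}$ is a product of matrix
algebras over $k$, whose sizes are the multiplicities of the simple summands
of $[\Gamma]$. In particular, $[\Gamma]$ is multiplicity-free exactly when
$\Gamma\cap\Gamma^{-1}$ consists of involutions.
\end{cor}

\begin{proof} The algebra is $t_dJt_d$, the opposite of $\End_J(Jt_d)$, so the
first assertion follows from Theorem~\ref{thmJ}. If $m_1,m_2,\ldots$ are the
multiplicities, then $\Gamma\cap\Gamma^{-1}$ has $\sum m_i^2$ elements, of
which $\sum m_i$ are involutions.
\end{proof}

For the Weyl group of a Kac--Moody algebra we have $k=\Q$, so these algebras
are split over $\Q$.

\begin{cor} \label{cortwo} A finite two-sided cell $\ulc$ contains exactly
$\sum_V\dim V$ involutions, where $V$ runs over the isomorphism classes of
simple summands of the modules $[\Gamma]$ with $\Gamma\subseteq\ulc$.
\end{cor}

\begin{proof} The $t_w$ with $w\in\ulc$ span a two-sided ideal of $J$, which is
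split semisimple by Theorem~\ref{thmJ}. So each $V$ occurs $\dim V$ times in
$\bigoplus_{\Gamma\subseteq\ulc}[\Gamma]$. Now apply Theorem~\ref{thmcell} to
each $\Gamma$.
\end{proof}

\begin{cor} \label{correal} Every simple square-integrable $\cH$-module has a
basis in which all $T_w$ act by matrices over $k[v,v^{-1}]$. For every
sufficiently large real value of $v$, these matrices define absolutely simple,
pairwise non-isomorphic modules which are square-integrable in the sense
of {\bf (R)}.
\end{cor}

\begin{proof} Take a $k$-basis of $E$ in Theorem~\ref{thmJ}. An entry of
$\rho(T_w)$ is a Laurent polynomial whose coefficients have absolute values
adding up to at most $C^{\ell(w)}$, and its degree is bounded by
Proposition~\ref{propdecay}. So for real $v\geq1$ the sum over $w$ of the
squares of a given entry is at most
$\sum_n|S|^nC^{2n}v^{2a-2\lfloor n/r\rfloor}$, which is finite for large $v$.
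The map $\cH\rightarrow\prod_V\End_K(V)$ is surjective, and it remains so for
all but finitely many values of $v$.
\end{proof}

\begin{exmp} \label{exp237} Let $L=\ell$ and let $W$ be irreducible. The
elements $w\neq1$ with a unique reduced word form a two-sided cell $\ulc$,
whose left cells are distinguished by the last letter \cite{Lu83}.

(a) Let $W$ be the hyperbolic triangle group with labels $2,3,7$. Then $\ulc$
has three left cells, each with $9$ elements of which $3$ are involutions.
They afford three square-integrable modules of dimension $3$, which are
deformations of the Galois conjugates of the reflection representation,
twisted by the sign. For each of these modules, Proposition~\ref{propEP} reads
$1=(3+2+2)-(5+5+5)+9$.

(b) Let $W$ be of type $\tilde D_4$. A left cell in $\ulc$ has $5$ elements
and one involution, so its module is simple. At $v=1$ it becomes, up to sign,
the reflection representation, which has a non-zero radical. Thus, in contrast
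with the finite case, a cell module need not remain semisimple at $v=1$.
\end{exmp}

\begin{exmp} \label{expC2} Let $W$ be of type $\tilde C_2$, with $L=\ell$ and
end node $s_0$. The character with $T_{s_0}\mapsto v$ and
$T_s\mapsto-v^{-1}$ for $s\neq s_0$ is square-integrable \cite{Borel}. Its
values on the $T_w$ have maximal degree $1$, so it corresponds to a
one-dimensional ideal of $J^1$. However, all left cells with $\ba$-value $1$
are infinite. So left ideals cannot be replaced by left cells in
Theorem~\ref{thmJ}.
\end{exmp}

\begin{rem} \label{finrem} Two questions remain open. First, we have not
proved {\bf P1}--{\bf P15} for general $L$, and we do not know how to show
without them that a finite left cell is square-integrable. By
Proposition~\ref{propcount}, this is all that is missing for an unconditional
count of involutions with unequal parameters. Second, Theorem~\ref{thmJ} is a
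classification over $K$. For a given real value of $v$, Theorem~\ref{thmFS}
applies to all square-integrable modules, but we do not know whether all of
them arise from Corollary~\ref{correal}, even when $v$ is large.
\end{rem}

\end{document}
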